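\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.22in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\imm}{\operatorname{imm}}

\title[Determinants and immanants of Cayley tables]{On determinants and immanants of Cayley tables:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal M_G=(x_{a+b})_{a,b\in G}$ be the Cayley table of a finite abelian group $G$ of order $n$. Answering a question of Panyushev, Wang and Zhang showed that $\det(\mathcal M_G)$ and $\per(\mathcal M_G)$ have the same number of monomials when $n$ is a power of a prime $p$. We give a short proof based on one telescoping sum. It needs no explicit formula for the coefficients and no estimates for factorials or multinomial coefficients. Its only arithmetic input is that $n/b$ has positive $p$-adic valuation for $1\le b<n$. We also shorten the proofs of the two theorems of Wang and Zhang on other immanants of $\mathcal M_G$.
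\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an additive abelian group of order $n\ge2$, and $\mathcal M_G=(x_{a+b})_{a,b\in G}$ is its Cayley table, filled with commuting variables. Each partition $\lambda$ of $n$ gives an irreducible character $\chi^\lambda$ of the symmetric group $\Sym(G)$, and with it the immanant
\[
 \imm_\lambda(\mathcal M_G)=\sum_{\sigma\in\Sym(G)}\chi^\lambda(\sigma)\,m_\sigma,
 \qquad\text{where}\quad m_\sigma=\prod_{a\in G}x_{a+\sigma(a)}.
\]
We write $\mathcal I_\lambda(G)$ for the number of monomials with nonzero coefficient in this polynomial. The partitions $(n)$ and $(1^n)$ give the permanent and the determinant, and the corresponding numbers are denoted by $\mathcal P(G)$ and $\mathcal D(G)$.

Call a sequence $(g_1,\ldots,g_n)\in G^n$, or the monomial $x_{g_1}\cdots x_{g_n}$, \emph{zero-sum} if $g_1+\cdots+g_n=0$. Every $m_\sigma$ is zero-sum, because
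\begin{equation}\label{eq:zero-sum}
 \sum_{a\in G}(a+\sigma(a))=\sum_{a\in G}a+\sum_{a\in G}(-a)=0.
\end{equation}
Hall \cite{Hall} showed that, conversely, every zero-sum monomial of degree $n$ occurs in the permanent. In the determinant some of them may cancel. For cyclic groups, Thomas \cite{Thomas} proved that none does when $n$ is a prime power, and Colarte, Mezzetti, Mir\'o-Roig and Salat \cite{CMMS} proved that some do for every other $n$. Panyushev \cite[Problem 1]{Panyushev} asked whether Thomas's theorem holds for all abelian groups of prime power order. The first main theorem of Wang and Zhang \cite{WZ} says that it does.

\begin{theorem}[\cite{WZ}]\label{thm:main}
If $|G|$ is a prime power, then $\mathcal P(G)=\mathcal D(G)$.
\end{theorem}

The proofs in \cite{Thomas} and \cite{WZ} have two stages. First, each coefficient is expanded explicitly: over brick tabloids in \cite{Thomas}, and over set partitions, by M\"obius inversion on the partition lattice, in \cite{WZ}. Second, bounds on the $p$-adic valuations of factorials and multinomial coefficients show that one term has smaller valuation than all the others. For special cases, see also \cite[Theorem 4.6]{YYS} on groups of prime order, and \cite{Zab} for a valuation approach to elementary abelian $2$-groups.

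Our purpose is to prove Theorem \ref{thm:main} without the expansion and without the bounds. We keep Dedekind's factorization as the starting point, as well as Thomas's idea of looking for a $p$-adically dominant term. The difference is that we compare the coefficients with one another instead of evaluating them. After a normalization they satisfy a linear relation with weights $\pm n/b$, where $1\le b\le n$. When $n$ is a power of $p$, the only weight that survives modulo $p$ is the one with $b=n$.

For completeness we also prove the other two main theorems of \cite{WZ}. For these we follow the methods of that paper and only shorten the computations.

\begin{theorem}[\cite{WZ}]\label{thm:hook}
\leavevmode
\begin{enumerate}
\item If $n$ is odd, then $\mathcal I_{(n-1,1)}(G)=\mathcal I_{(2,1^{n-2})}(G)=0$.
\item If $n\equiv2\pmod4$, then $\mathcal I_{(n-1,1)}(G)=\mathcal P(G)$ and $\mathcal I_{(2,1^{n-2})}(G)=\mathcal D(G)$.
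\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{WZ}]\label{thm:twin}
If $n\ge7$ is odd, then $\imm_{(4,1^{n-4})}(\mathcal M_G)=\imm_{(2,2,2,1^{n-6})}(\mathcal M_G)$.
\end{theorem}

Sections \ref{sec:det}, \ref{sec:hook} and \ref{sec:twin} treat the three theorems in turn, and Section \ref{sec:remarks} contains some remarks. The proofs assume neither Hall's theorem nor any result of \cite{Thomas} or \cite{WZ}.

\section{Monomials of the determinant and the permanent}\label{sec:det}

This section contains the whole proof of Theorem \ref{thm:main}. Let $\widehat G$ be the group of complex characters of $G$. Dedekind's factorization reads
\[
 \det(\mathcal M_G)=\pm\prod_{\psi\in\widehat G}\ \sum_{g\in G}\psi(g)x_g .
\]
For $S=(g_1,\ldots,g_n)\in G^n$, put
\[
 c(S)=\sum_{(\psi_1,\ldots,\psi_n)}\psi_1(g_1)\cdots\psi_n(g_n),
\]
where the sum is over the $n!$ orderings of $\widehat G$. If each $g$ occurs $\alpha_g$ times in $S$, then expanding the product shows that $c(S)$ is $\pm\prod_g\alpha_g!$ times the coefficient of $x_{g_1}\cdots x_{g_n}$ in $\det(\mathcal M_G)$. In particular, $c(S)$ is an integer and does not depend on the order of the terms of $S$. Also, $c(0,\ldots,0)=n!$.

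For $h\in G$, every ordering satisfies $\psi_1(h)+\cdots+\psi_n(h)=n\delta_{h,0}$ by orthogonality. Hence
\begin{equation}\label{eq:shift}
 \sum_{i=1}^n c(g_1,\ldots,g_i+h,\ldots,g_n)=n\delta_{h,0}\,c(S).
\end{equation}

In what follows, $B$ ranges over the subsets of $\{1,\ldots,n\}$ \emph{that contain $1$}. Put $g_B=\sum_{i\in B}g_i$. Let $S_B\in G^n$ be obtained from $S$ by replacing $g_1$ with $g_B$, and the other terms indexed by $B$ with $0$. Thus $S_{\{1\}}=S$, and $S_B$ has the same sum as $S$.

\begin{lemma}\label{lem:relation}
For every $S\in G^n$,
\begin{equation}\label{eq:relation}
 c(S)=\sum_{B:\ g_B=0}(-1)^{|B|-1}\frac{n}{|B|}\,c(S_B).
\end{equation}
\end{lemma}

\begin{proof}
Replace all the terms of $S$ indexed by $B$ with $0$, and apply \eqref{eq:shift} to the resulting sequence with $h=g_B$. Adding $g_B$ to its $i$th term gives a rearrangement of $S_B$ if $i\in B$, and of $S_{B\cup\{i\}}$ if $i\notin B$. When $g_B=0$, the sequence is $S_B$ itself. Therefore
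\[
 |B|\,c(S_B)+\sum_{i\notin B}c(S_{B\cup\{i\}})=n\delta_{g_B,0}\,c(S_B).
\]
Multiply by $(-1)^{|B|-1}/|B|$ and sum over $B$. On the left, if $1\in C$ and $|C|=k\ge2$, then $c(S_C)$ receives the weight $(-1)^{k-1}$ from $B=C$, and the weight $(-1)^{k-2}/(k-1)$ from each of the $k-1$ sets $B=C\setminus\{i\}$ with $i\in C\setminus\{1\}$. These weights cancel, leaving only $c(S_{\{1\}})=c(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be a power of the prime $p$, and let $v$ be the least $p$-adic valuation of $c(S)$ over all zero-sum $S\in G^n$. It is finite because $c(0,\ldots,0)\ne0$.

Apply \eqref{eq:relation} to any zero-sum $S$. If $|B|<n$, then $n/|B|$ has positive valuation and $S_B$ is zero-sum, so the term indexed by $B$ has valuation greater than $v$. The remaining term has $B=\{1,\ldots,n\}$ and $S_B=(0,\ldots,0)$. Thus
\[
 c(S)\equiv(-1)^{n-1}c(0,\ldots,0)\pmod{p^{v+1}}.
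\]
So the integers $c(S)$, for $S$ zero-sum, are all congruent modulo $p^{v+1}$. By the choice of $v$, one of them is not divisible by $p^{v+1}$. Hence none of them is zero.

By \eqref{eq:zero-sum}, every monomial of the permanent therefore occurs in the determinant. Conversely, every monomial of the determinant is some $m_\sigma$, and so occurs in the permanent.
\end{proof}

\section{The partitions $(n-1,1)$ and $(2,1^{n-2})$}\label{sec:hook}

We now prove Theorem \ref{thm:hook} by averaging over translations. This action is the one used in \cite[Section 3]{WZ}, where the idea is credited to earlier work of Wang, Zhang and Zhang.

Let $f_i=f_i(\sigma)$ be the number of $i$-cycles of $\sigma$. The character $\chi^{(n-1,1)}$ of the standard representation is $f_1-1$. Conjugating a partition multiplies its character by the sign, so $\chi^{(2,1^{n-2})}=\sgn\cdot(f_1-1)$.

\begin{proof}[Proof of Theorem \ref{thm:hook}]
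For $t\in G$, put $\sigma_t(a)=\sigma(a+t)+t$. The map $\sigma\mapsto\sigma_t$ is a bijection of $\Sym(G)$. It preserves the sign, since it composes $\sigma$ with the same translation on both sides. Writing $b=a+t$, we have $a+\sigma_t(a)=b+\sigma(b)$. Hence $m_{\sigma_t}=m_\sigma$, and
\[
 \sum_{t\in G}f_1(\sigma_t)=\bigl|\{(a,b)\in G^2: 2a=b+\sigma(b)\}\bigr|=[G:2G]\,e(m_\sigma),
\]
where $e(m)$ is the total degree of $m$ in the variables $x_g$ with $g\in2G$. Averaging over $t$ shows that the coefficients of a monomial $m$ in $\imm_{(n-1,1)}(\mathcal M_G)$ and $\imm_{(2,1^{n-2})}(\mathcal M_G)$ are its coefficients in the permanent and the determinant, respectively, multiplied by
\[
 \frac{[G:2G]\,e(m)}{n}-1 .
\]
We need only consider $m=m_\sigma$. If $n$ is odd, then $2G=G$ and $e(m)=n$, so the multiplier is zero. If $n\equiv2\pmod4$, then $[G:2G]=2$, and reducing \eqref{eq:zero-sum} modulo $2G$ shows that $n-e(m)$ is even. Then $2e(m)$ is divisible by $4$ while $n$ is not, so the multiplier is nonzero.
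\end{proof}

\section{The identity for groups of odd order}\label{sec:twin}

To prove Theorem \ref{thm:twin} we pass, as in \cite[Section 4]{WZ}, to minors of the inverse matrix. A single cancellation then replaces the five sums evaluated there.

By Dedekind's factorization, $\Delta=\det(\mathcal M_G)$ is nonzero, so $\mathcal M_G$ is invertible over $\C(x_g:g\in G)$. Let $(y_g)_{g\in G}$ be the column of the inverse indexed by $0$. Shifting the summation index in $\sum_gx_{a+g}y_g=\delta_{a,0}$ shows that $\mathcal M_G^{-1}=(y_{a+b})_{a,b\in G}$. When $n$ is odd, doubling is a bijection of $G$, so
\begin{equation}\label{eq:inverse}
 \sum_{a\in G}x_{2a}\,y_{2a+h}=\delta_{h,0}\qquad(h\in G).
\end{equation}
Put $Y(a_1,\ldots,a_k)=\det(y_{a_i+a_j})_{1\le i,j\le k}$, which is zero if two arguments coincide. For distinct arguments, Jacobi's theorem on complementary minors says that deleting the rows and columns $a_1,\ldots,a_k$ of $\mathcal M_G$ leaves a matrix of determinant $\Delta\,Y(a_1,\ldots,a_k)$.

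\begin{proof}[Proof of Theorem \ref{thm:twin}]
The character $\chi^{(n-3,1^3)}$ is that of the third exterior power of the standard representation, and $\chi^{(n-3,3)}$ is the number of invariant $3$-subsets minus the number of invariant $2$-subsets. This gives the classical formulas
\[
 \chi^{(n-3,1^3)}=\tbinom{f_1-1}{3}-(f_1-1)f_2+f_3,\qquad
 \chi^{(n-3,3)}=\tbinom{f_1}{3}-\tbinom{f_1}{2}+(f_1-1)f_2+f_3 .
\]
Subtracting and passing to the conjugate partitions, we get
\[
 \chi^{(4,1^{n-4})}-\chi^{(2,2,2,1^{n-6})}=\sgn\cdot(f_1-1)+\sgn\cdot(2f_2-2f_1f_2).
\]
The first summand contributes zero to the difference of the immanants, by Theorem \ref{thm:hook}(1). In the second, $2f_2$ counts the ordered pairs $(b,c)$ that form a $2$-cycle, and $f_1$ counts the fixed points $a$. Since a $2$-cycle has sign $-1$, Jacobi's theorem shows that the difference of the immanants is
\begin{equation}\label{eq:difference}
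 \Delta\sum_{b,c\in G}x_{b+c}^2\Bigl(\sum_{a\in G}x_{2a}Y(a,b,c)-Y(b,c)\Bigr).
\end{equation}
Expansion along the first row gives $Y(a,b,c)=y_{2a}Y(b,c)+R(a,b,c)+R(a,c,b)$, where
\[
 R(a,b,c)=y_{a+b}\,(y_{b+c}\,y_{a+c}-y_{a+b}\,y_{2c}).
\]
By \eqref{eq:inverse} with $h=0$ and the symmetry between $b$ and $c$, the expression \eqref{eq:difference} equals $2\Delta\sum_{a,b,c}x_{2a}x_{b+c}^2R(a,b,c)$. Fix $u=a+b$ and $w=b+c$, so that $c=a+w-u$. By \eqref{eq:inverse}, the corresponding terms of the last sum add up to
\[
 x_w^2\,y_u\sum_{a\in G}x_{2a}\bigl(y_w\,y_{2a+w-u}-y_u\,y_{2a+2(w-u)}\bigr)
 =x_w^2\,y_u\,(y_w-y_u)\,\delta_{w,u}=0.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The identities of Section \ref{sec:det} have classical roots. Equation \eqref{eq:shift} is an instance of Frobenius's recursion for higher characters \cite{Frobenius}, and Lemma \ref{lem:relation} can be viewed as a polarized form of Newton's identities. The simplification comes from padding with zeros, so that all sequences keep length $n$. In the partition formula of \cite{WZ}, a block of size $b$ carries the weight $\pm n(b-1)!$. Putting $b$ zeros in its place absorbs a factor $b!$ and leaves $\pm n/b$. This is why no factorials have to be estimated.

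No information on valuations is lost. The proof of Theorem \ref{thm:main} shows that $c(S)$ has the same $p$-adic valuation as $c(0,\ldots,0)=n!$ for every zero-sum $S$. So for an abelian $p$-group, the coefficient in $\det(\mathcal M_G)$ of a zero-sum monomial $\prod_gx_g^{\alpha_g}$ of degree $n$ has the same valuation as $n!/\prod_g\alpha_g!$, as the proofs in \cite{Thomas} (for cyclic groups) and \cite{WZ} also show. Lemma \ref{lem:relation} holds for every finite abelian group, but we do not address the converse of Theorem \ref{thm:main}, which is left open in \cite{WZ}.

\end{document}
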